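\documentclass[leqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Bia\l ynicki-Birula stratifications]{Bia\l ynicki-Birula stratifications with arbitrary singularities and fixed loci}
\author{Claude}
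\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For smooth complete $\Gm$-varieties with finitely many fixed points, Gonzales and Lowen gave a numerical criterion for the Bia\l ynicki-Birula decomposition to be a stratification, and deduced that this property survives reversal of the action. We extend the criterion to arbitrary singularities and arbitrary fixed loci, and show that it is equivalent to proper intersection of opposite cells. Reversal exchanges the attracting sets of fixed points with the repelling sets of fixed components. For finite fixed loci we obtain a duality that holds, one irreducible component at a time, on every complete normal variety. For whole cells the duality holds on local complete intersections, complete toric varieties and normal threefolds, but fails on a normal projective fourfold. We also show that, once fixed points are not isolated, the dimensions of the usual cells and of their intersections cannot decide whether these cells form a stratification.
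\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gm$ act on a variety $X$ of dimension $n$, with fixed locus $X^0$. Write $\pi^+(x)=\lim_{t\to0}t\cdot x$ and $\pi^-(x)=\lim_{t\to\infty}t\cdot x$ when these limits exist. For a fixed point $p$ and a connected component $F$ of $X^0$, put
\[
X_p^\pm=\{x\mid \pi^\pm(x)=p\},\qquad X_F^\pm=\{x\mid \pi^\pm(x)\in F\}.
\]
The families $\{X_F^+\}_F$ and $\{X_F^-\}_F$ are the positive and negative decompositions of Bia\l ynicki-Birula \cite{BB73}. We call $\{X_p^+\}_p$ and $\{X_p^-\}_p$ the \emph{fine} decompositions. The distinction disappears when $X^0$ is finite.

A partition into locally closed sets is a \emph{stratification} if the closure of each part is a union of parts. We allow reducible parts, and infinitely many of them. For $X$ smooth and complete with $X^0$ finite, Bia\l ynicki-Birula showed that his decompositions are stratifications if opposite cells are transverse \cite[Theorem 5]{BB76}. Gonzales and Lowen recently found the exact condition.

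\begin{thm}[{\cite[Theorem C and Corollary D]{GL}}]
Suppose $X$ is smooth and complete and $X^0$ is finite. Then $\{X_p^+\}_p$ is a stratification exactly when $\dim X_p^-+\dim X_q^+>n$ for every pair $p\ne q$ with $X_p^-\cap X_q^+\neq\varnothing$. Consequently $\{X_p^+\}_p$ is a stratification exactly when $\{X_p^-\}_p$ is.
\end{thm}

Independently, Micha\l ek, Monin and Wang \cite{MMW} proved the analogous duality for all convex polytopes, and hence for projective toric varieties with any singularities. They also note that it needs the fixed points to be isolated.

Our main result assumes neither smoothness nor finiteness of $X^0$, and it relaxes completeness as well. It applies to the actions that we call \emph{tame} (Definition~\ref{df:tame}). These include all actions on smooth complete varieties and on normal projective varieties, and their restrictions to stable subvarieties.

Call a partition into locally closed sets a \emph{componentwise stratification} if every part is equidimensional, and the closure of each irreducible component of a part meets every part in a union of irreducible components of the latter. When the parts are irreducible, this is the same as a stratification. Call $X$ \emph{balanced} if $\dim X_q^++\dim X_F^-=n$ whenever $q\in F$. Finally, write $p\to q$ if $p=\pi^-(x)$ and $q=\pi^+(x)$ for some non-fixed point $x$, and set
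\[
R(F,q)=\{p\in F\mid p\to q\}.
\]

\begin{IntroThm}[\ref{thm:main}]\label{A}
For a tame $\Gm$-variety $X$ of dimension $n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is balanced and the fine decomposition $\{X_p^+\}_p$ is a componentwise stratification.
\item $X$ is balanced and $\dim X_F^-+\dim X_q^+>n+\dim R(F,q)$ whenever $R(F,q)\ne\varnothing$.
\item Every nonempty intersection $X_F^-\cap X_q^+$ has dimension $\dim X_F^-+\dim X_q^+-n$.
\item $X$ is balanced, $\{X_F^-\}_F$ is a componentwise stratification, and, for each irreducible component $Z$ of each $\ol{X_F^-}$, every nonempty $Z\cap X_G^-$ is locally the zero set in $Z$ of $\dim X_F^--\dim X_G^-$ functions.
\end{enumerate}
\end{IntroThm}

A smooth variety is balanced and has irreducible cells, so for smooth $X$ the words ``balanced'' and ``componentwise'' may be dropped. If moreover $X$ is complete and $X^0$ is finite, then (i)$\Leftrightarrow$(ii) is the theorem of Gonzales and Lowen. Even there, (iii) adds something: the transversality criterion of \cite{BB76} becomes an equivalence when ``transverse'' is weakened to ``of the expected dimension''. The equivalence (i)$\Leftrightarrow$(iv) is the form that duality takes when fixed points are not isolated.

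For complete varieties with finite fixed locus, balance need not be assumed, and the result is symmetric.

\begin{IntroThm}[\ref{thm:finite}]\label{B}
Let $X$ be a complete $\Gm$-variety with finite fixed locus that is covered by stable affine open sets (for instance, let $X$ be normal). The positive decomposition is a componentwise stratification if and only if $\dim X_p^+<\dim X_q^+$ whenever $p\to q$. This holds if and only if the negative decomposition is a componentwise stratification.
\end{IntroThm}

In view of \cite{GL} and \cite{MMW}, one would expect the same duality for stratifications by whole cells, at least on normal varieties. This is false, and dimension four is the first in which it fails.

\begin{IntroThm}[\ref{cor:literal}, \ref{prop:toric}, \ref{ex:fourfold}]\label{C}
Let $X$ be as in Theorem~\ref{B}. Suppose $X$ is a local complete intersection, or toric, or normal of dimension at most three. Then its positive decomposition is a stratification if and only if its negative decomposition is. However, there is a normal projective fourfold with six fixed points on which exactly one of the two is a stratification.
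\end{IntroThm}

One might also hope for a numerical criterion for the usual decomposition $\{X_F^+\}_F$ of a smooth variety, with no condition on equations as in (iv). We give one when only the two extremal fixed components have positive dimension (Corollary~\ref{cor:extremal}). A single further component of positive dimension makes this impossible.

\begin{IntroThm}[\ref{ex:pair}]\label{D}
There are two smooth projective $\Gm$-fourfolds, and a bijection between their fixed components preserving the dimensions of all the sets $F$, $X_F^\pm$ and $X_F^-\cap X_G^+$, such that the positive decomposition is a stratification on one fourfold and not on the other.
\end{IntroThm}

Theorem~\ref{A} is proved by comparing a lower and an upper bound on dimensions. The lower bound (Section~\ref{sec:local}) is local and replaces the use of tangent spaces. It comes from degenerating the graph of the action, a construction studied by Drinfeld and Gaitsgory \cite{DG}. The upper bound (Section~\ref{sec:orbit}) is global and is proved by descending through boundary divisors of affine open sets. For isolated fixed points, such descents appear in the work of Knutson \cite{Kn} and in \cite{GL}.

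\section{Notation}

\subsection*{Varieties}
The ground field is algebraically closed, of any characteristic. Varieties are integral and separated, subvarieties are closed and irreducible, and points are closed. We write $\dim_xS$ for the local dimension of $S$ at $x$. Throughout, $X$ is a $\Gm$-variety of dimension $n$, and $F,G$ denote connected components of $X^0$. Let $X^\pm$ be the set on which $\pi^\pm$ is defined. For a closed stable set $Y$ we have $Y^0=Y\cap X^0$, $Y_p^\pm=Y\cap X_p^\pm$ and $Y_F^\pm=Y\cap X_F^\pm$. The irreducible components of $Y$ are stable, since $\Gm$ is connected. \emph{Reversal} means composing the action with $t\mapsto t^{-1}$. We abbreviate
\[
d(p)=\dim X_p^+,
\]
and write $d(S)$ for the common value when $d$ is constant on a set $S$.

\subsection*{Charts}
A \emph{chart} is a stable affine open set $U=\Spec A$. Grade $A$ so that $f(t\cdot x)=t^mf(x)$ for $f\in A_m$. Let $U^+$ be the zero set of $A_{<0}$ and $U^-$ that of $A_{>0}$. Then
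\[
U^\pm=\{x\in X^\pm\mid\pi^\pm(x)\in U\},\qquad U^+\cap U^-=U^0,
\]
and $\pi^\pm\colon U^\pm\to U^0$ is a morphism. For $p\in U^0$, the set $X_p^+$ is closed in $U$. Its coordinate ring is nonnegatively graded, with only constants in degree zero. We often use the fact that $A_0$ separates disjoint closed stable subsets of $U$. In particular, a closed stable subset not containing $p$ can be removed by shrinking the chart around $p$.

\subsection*{Tame actions}
\begin{Df}\label{df:tame}
The $\Gm$-variety $X$ is \emph{tame} if
\begin{enumerate}
\item[(T1)] $X$ is covered by charts;
\item[(T2)] $X^+$ and $X^-$ are closed, and $X^+\cap X^-$ is complete;
\item[(T3)] whenever $p\to q$, the points $p,q$ lie in different connected components of $X^0$.
\end{enumerate}
\end{Df}

Condition (T1) holds for normal varieties by Sumihiro's theorem \cite{Su}. Condition (T2) holds if $X$ is complete, and more generally if $X$ has a proper equivariant morphism to an affine $\Gm$-variety with finite fixed locus. When $X$ is not complete, our decompositions are partitions of $X^+$ and $X^-$.

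Condition (T3) follows from (T1) if $X^0$ is finite. It holds for normal quasi-projective $X$, which embeds equivariantly in a projective space \cite{Su}. It also holds for smooth $X$. Indeed, by \cite[\S4]{BB73}, $\pi^\pm\colon X_F^\pm\to F$ is then a bundle of affine spaces over the smooth variety $F$, and $X$ is balanced. An orbit with both limits in $F$ would give a complete curve in a fibre of $\pi^+$.

From now on $X$ is tame. As finitely many charts cover $X$, the maps $\pi^\pm$ are morphisms on the pieces of a finite locally closed partition. Thus the relation $\to$ and all sets defined above are constructible, and the usual theorems on fibre dimension apply to them.

\section{Cells in a chart}\label{sec:local}

Let $Y$ be a stable subvariety and $U=\Spec A$ a chart meeting $Y$. Let $\Gamma$ be the closure of
\[
\{(t,x,t\cdot x)\mid t\in\Gm,\ x\in Y\cap U\}
\]
in $\A^1\times U\times U$, and let $\Gamma_0\subseteq U\times U$ be its fibre over $t=0$. The variety $\Gamma$ has dimension $\dim Y+1$, so every component of $\Gamma_0$ has dimension $\dim Y$. For $(t,x,y)\in\Gamma$ and $f\in A_m$ we have
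\begin{equation}\label{eq:graph}
f(y)=t^mf(x)\quad\text{if }m\ge0,\qquad f(x)=t^{-m}f(y)\quad\text{if }m\le0.
\end{equation}
Setting $t=0$ gives the second of the inclusions
\begin{equation}\label{eq:limit}
\bigcup_{p\in Y^0\cap U}\bigl(Y_p^+\times\{p\}\bigr)\cup\bigl(\{p\}\times Y_p^-\bigr)\ \subseteq\ \Gamma_0\ \subseteq\bigcup_{p\in Y^0\cap U}Y_p^+\times Y_p^-.
\end{equation}
For the first, let $t\to0$ in $(t,x,t\cdot x)$ and in $(t,t^{-1}\cdot y,y)$.

\begin{Lm}\label{lm:local}
Let $p\in Y^0\cap U$, and let $F$ be the component of $X^0$ containing $p$.
\begin{enumerate}[(a)]
\item For every $x\in Y_p^+$,
\[
\dim Y\le\dim_xY_p^++\dim_p(Y\cap U^-)\le \dim_xY_p^++\dim Y_F^-.
\]
\item After shrinking the chart $U$ around $p$, the set $Y\cap U^-$ is the zero set in $Y\cap U$ of $\dim Y_p^+$ homogeneous functions of positive degree.
\end{enumerate}
\end{Lm}

\begin{proof}
By \eqref{eq:limit}, the second projection maps $\Gamma_0$ to $Y\cap U^-$, with fibre $Y_p^+\times\{p\}$ over $p$. Comparing local dimensions at $(x,p)$ gives the first inequality in (a). The second holds because $\pi^-$ is continuous on $U^-$ and $F$ is open in $X^0$.

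For (b), let $k=\dim Y_p^+$. Lift a homogeneous system of parameters on $Y_p^+$ to homogeneous elements $f_1,\dots,f_k\in A$ of positive degree. They vanish on $U^-$. Let $W$ be the closure of an irreducible component through $p$ of their zero set in $Y\cap U$. Then $W$ is stable and $W_p^+=\{p\}$, so (a) applied to $W$ gives $W\cap U\subseteq U^-$. Shrink $U$ to remove the components not passing through $p$.
\end{proof}

Note that every chart containing $p$ contains all of $X_p^+$ and $X_p^-$.

\section{The orbit relation}\label{sec:orbit}

Throughout this section we assume the numerical condition
\begin{equation}\label{N}\tag{N}
\begin{gathered}
\text{$d$ is locally constant on $X^0$, and}\\
\dim R(F,q)<d(q)-d(F)\quad\text{whenever }R(F,q)\neq\varnothing.
\end{gathered}
\end{equation}
In particular $p\to q$ implies $d(p)<d(q)$. For a stable subvariety $Y\subseteq X^+$, let $Y^\up$ be the closed subset of $Y^0$ on which $d$ is largest. For a stable subvariety $Y\subseteq X^-$, let $Y^\down$ be the closed subset on which $d$ is smallest.

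\begin{Lm}\label{lm:ends}
Let $Y\subseteq X^+$ be a stable subvariety.
\begin{enumerate}[(a)]
\item $Y^\up$ is irreducible. If a chart $U$ meets $Y^\up$, then $Y\cap U\subseteq U^+$ and $\pi^+(Y\cap U)=Y^\up\cap U$.
\item Every $p\in Y^0\setminus Y^\up$ begins a chain $p=p_0\to\dots\to p_k$ with $p_k\in Y^\up$.
\end{enumerate}
The reversed statements hold for $Y\subseteq X^-$ and $Y^\down$.
\end{Lm}

\begin{proof}
Let $S=\{p\in Y^0\mid Y_p^-=\{p\}\}$. If $p\in Y^0\setminus S$, then $p\to p'$ for some $p'\in Y^0$, because $Y\subseteq X^+$. As $d$ increases along arrows, every such $p$ begins a chain ending in $S$.

Suppose a chart $U$ meets $S$. The reversal of Lemma~\ref{lm:local}(a) gives $Y\cap U\subseteq U^+$. Then $Y\cap U^-\subseteq U^0$, so $S\cap U=Y^0\cap U=\pi^+(Y\cap U)$, and this set is irreducible. Any two such open subsets of $S$ meet, since $Y$ is irreducible. Hence $S$ is irreducible, and $d$ is constant on it. By the first paragraph, $S=Y^\up$. We used only that $d$ is locally constant, bounded and increasing along arrows, so the argument can be reversed.
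\end{proof}

By part (a), if $Y_q^+$ is dense in $Y$ then $Y^\up=\{q\}$, and conversely. Likewise, if $Y_F^-$ is dense in $Y$ then $Y^\down=Y\cap F$.

\begin{Cor}\label{cor:locclosed}
The set $X_F^-$ is locally closed. If $U$ is a chart and $p\in F\cap U$, then $X_F^-$ agrees with $U^-$ near each point $y\in X_p^-$.
\end{Cor}

\begin{proof}
A component $W$ of $\ol{X_F^-}$ through $y$ contains $p$. So $p\in W^\down$, and $W\cap U\subseteq U^-$. By continuity of $\pi^-$ on $U^-$, we get $\ol{X_F^-}\subseteq U^-\subseteq X_F^-$ near $y$.
\end{proof}

For a stable subvariety $Y\subseteq X^+$, define
\[
u(Y)=\dim Y^\up+d(Y^\up).
\]
This is the dimension of the set of all points of $X$ attracted to $Y^\up$.

\begin{Lm}\label{lm:monotone}
If $D\subseteq Y\subseteq X^+$ are stable subvarieties, then $u(D)\le u(Y)$, with equality only if $D^\up=Y^\up$.
\end{Lm}

\begin{proof}
If $D^\up$ meets $Y^\up$, it is contained in $Y^\up$, and the claim follows from irreducibility. Otherwise every point of $D^\up$ begins a chain $p_0\to\dots\to p_k$ with $k\ge1$ and $p_k\in Y^\up$. There are finitely many possibilities for the sequence of components $F_i\ni p_i$. Fix one. Given $p_{i+1}$, the point $p_i$ lies in $R(F_i,p_{i+1})$, which has dimension at most $d(F_{i+1})-d(F_i)-1$. So these chains form a constructible set of dimension at most
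\[
\dim Y^\up+d(F_k)-d(F_0)-k=u(Y)-d(D^\up)-k.
\]
It follows that $\dim D^\up<u(Y)-d(D^\up)$.
\end{proof}

\begin{Prop}\label{prop:estimate}
Every stable subvariety $Y\subseteq X^+\cap X^-$ satisfies $\dim Y\le u(Y)-d(Y^\down)$.
\end{Prop}

\begin{proof}
We induct on $\dim Y$. If $Y$ is a point, both sides vanish. Otherwise choose a chart $U$ meeting $Y^\up$. By (T2), $Y$ is complete, so $Y\not\subseteq U$. The complement of a nonempty affine open set in a variety has pure codimension one \cite[Tag 0BCV]{St}. Let $D$ be a component of $Y\setminus U$. It is stable, and $D^\up\ne Y^\up$ because $D$ misses $U$. Also $d(D^\down)\ge d(Y^\down)$. Induction and Lemma~\ref{lm:monotone} give
\[
\dim Y-1=\dim D\le u(D)-d(D^\down)\le u(Y)-1-d(Y^\down).\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:bounds}
Let $Y$ be a stable subvariety.
\begin{enumerate}[(a)]
\item If $Y\subseteq X^+$ and $Y$ meets $F$, then $\dim Y_F^-\le u(Y)-d(F)$.
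\item If $Y\subseteq X^-$ and $q\in Y^0$, then $\dim Y_q^+\le d(q)-d(Y^\down)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $W$ be a component of the closure of the set in question. By (T2) it lies in $X^+\cap X^-$, so Proposition~\ref{prop:estimate} applies. In (a) we have $u(W)\le u(Y)$ and $W^\down\subseteq F$. In (b) we have $u(W)=d(q)$ and $d(W^\down)\ge d(Y^\down)$.
\end{proof}

\section{Stratifications}

\subsection{Generalities}
We no longer assume \eqref{N}.

\begin{Thm}\label{thm:main}
For a tame $\Gm$-variety $X$, conditions (i)--(iv) of Theorem~\ref{A} are equivalent. They imply \eqref{N}, and they imply that the intersections in (iii) are equidimensional. If $X$ is complete, they are equivalent to \eqref{N}.
\end{Thm}

\begin{proof}
If $X$ is balanced, then $d$ is locally constant, with $d(F)=n-\dim X_F^-$. Thus (ii) says exactly that $X$ is balanced and satisfies \eqref{N}.

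(i)$\Rightarrow$(ii): The boundary $B=\ol{X_q^+}\setminus X_q^+$ has dimension less than $d(q)$. Each $p\in R(F,q)$ lies in $B$. By (i), $B$ then contains a component of $X_p^+$, and this component has dimension $d(F)$. Counting dimensions along the fibres of $\pi^+$ gives $\dim R(F,q)+d(F)\le\dim B<d(q)$.

(iii)$\Rightarrow$(ii): If $q\in F$, then $X_F^-\cap X_q^+=\{q\}$ by (T3), so $X$ is balanced. If $R(F,q)\ne\varnothing$, then $q\notin F$, and every fibre of $\pi^-\colon X_F^-\cap X_q^+\to R(F,q)$ contains a one-dimensional orbit. Hence
\begin{equation}\label{eq:orbit}
\dim R(F,q)<\dim(X_F^-\cap X_q^+),
\end{equation}
and (ii) follows.

(iv)$\Rightarrow$(ii): Let $q\in G$, and let $Z$ be a component of $\ol{X_F^-}$ that meets $X_q^+$. Then $q\in Z$. By (T3), local equations for $Z\cap X_G^-$ at $q$ cut out the single point $q$ in $Z_q^+$. Every component of $Z_q^+$ passes through $q$, so Krull's height theorem gives
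\[
\dim Z_q^+\le\dim X_F^--\dim X_G^-=d(q)-d(F).
\]
The sets $Z_q^+$ cover $X_F^-\cap X_q^+$, and \eqref{eq:orbit} gives (ii).

Now assume (ii), so that the results of Section~\ref{sec:orbit} are available.

(ii)$\Rightarrow$(i): Let $p\in F$. Lemma~\ref{lm:local}(a) gives $\dim_xX_p^+\ge n-\dim X_F^-=d(p)$ for every $x\in X_p^+$. So $X_p^+$ is equidimensional. Let $Y$ be a component of some $\ol{X_q^+}$, with $p\in Y$. Then $\dim Y=d(q)=u(Y)$, and Corollary~\ref{cor:bounds}(a) gives
\begin{equation}\label{eq:upper}
\dim Y_F^-\le d(q)-d(F).
\end{equation}
By Lemma~\ref{lm:local}(a), $\dim_xY_p^+\ge d(p)$ for every $x\in Y_p^+$. Thus $Y_p^+$ is a union of components of $X_p^+$. If $p\notin Y$, then $Y_p^+$ is empty.

(ii)$\Rightarrow$(iii): Keep $Y$ as above. By Lemma~\ref{lm:local}(b) and Corollary~\ref{cor:locclosed}, the set $Y_F^-$ is locally the zero set in $Y$ of at most $d(F)$ functions. With \eqref{eq:upper}, this shows that
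\begin{equation}\label{eq:pure}
\text{every component of $Y_F^-$ has dimension } d(q)-d(F).
\end{equation}
The set $Y_q^+$ is open in $Y$. Taking the union of the sets $Y_F^-\cap Y_q^+$ over all components $Y$, we find that $X_F^-\cap X_q^+$ is empty or of pure dimension $d(q)-d(F)=\dim X_F^-+\dim X_q^+-n$.

(ii)$\Rightarrow$(iv): By Lemma~\ref{lm:local}(b) and Corollary~\ref{cor:locclosed}, the set $X_F^-$ is locally closed and locally cut out by $d(F)$ functions. Its dimension is $n-d(F)$, so it is equidimensional. Let $Z$ be a component of its closure, so that $Z^\down\subseteq F$. For $q\in Z\cap G$, Corollary~\ref{cor:bounds}(b) gives $\dim Z_q^+\le d(G)-d(F)$. In the same way as before, $Z\cap X_G^-$ is therefore locally the zero set in $Z$ of
\[
d(G)-d(F)=\dim X_F^--\dim X_G^-
\]
functions. So each of its components has dimension at least $\dim X_G^-$, and is a component of $X_G^-$.

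Finally, suppose that $X$ is complete and satisfies \eqref{N}. We must show that $X$ is balanced. A chart meeting $X^\up$ is mapped by $\pi^+$ onto an open subset of $X^\up$, with fibres of dimension $d(X^\up)$. Hence $u(X)=n$. Corollary~\ref{cor:bounds}(a) gives $\dim X_F^-\le n-d(F)$, and Lemma~\ref{lm:local}(a) gives the opposite inequality.
\end{proof}

On a smooth complete variety, the \emph{extremal} fixed components are the one whose positive cell is dense and the one whose negative cell is dense.

\begin{Cor}\label{cor:extremal}
Let $X$ be smooth and complete, and suppose that all non-extremal fixed components are points. Then $\{X_F^+\}_F$ is a stratification if and only if $\dim X_F^+<\dim X_G^+$ for all $F\ne G$ with $X_F^-\cap X_G^+\ne\varnothing$.
\end{Cor}

\begin{proof}
We prove the reversed statement: $\{X_F^-\}_F$ is a stratification if and only if $\dim X_F^->\dim X_G^-$ for all such pairs. The inequality is necessary, since $\ol{X_F^-}$ meets $G$. Conversely, it says that $d(F)<d(G)$, which is the inequality in \eqref{N} when $F$ is a point. If $X_F^+$ is dense, then $X_F^-=F$ and all $R(F,q)$ are empty. If $X_F^-$ is dense, then $d(F)=0$, and $\dim R(F,q)<d(q)$ by \eqref{eq:orbit}. So \eqref{N} holds, and Theorem~\ref{thm:main} gives (iv).
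\end{proof}

\subsection{Finite fixed loci}
For the rest of this section, $X$ is complete, is covered by charts, and has finite fixed locus. Such an $X$ is tame. We identify $Y^\up$ and $Y^\down$ with their unique points.

\begin{Thm}\label{thm:finite}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\{X_p^+\}_p$ is a componentwise stratification.
\item $\dim X_p^+<\dim X_q^+$ whenever $p\to q$.
\item Every nonempty $X_p^-\cap X_q^+$, with $p=q$ allowed, has dimension $\dim X_p^-+\dim X_q^+-n$.
\item $\dim X_p^->\dim X_q^-$ whenever $p\to q$.
\item $\{X_p^-\}_p$ is a componentwise stratification.
\end{enumerate}
They hold if either decomposition is a stratification.
\end{Thm}

\begin{proof}
Suppose $\{X_p^+\}_p$ is a stratification or a componentwise stratification, and let $p\to q$. Then $\ol{X_q^+}\setminus X_q^+$ contains a component of $X_p^+$ of dimension $d(p)$, which proves (b). Condition (b) is \eqref{N}. By Theorem~\ref{thm:main}, it implies (a) and is equivalent to (c). Since (c) is invariant under reversal, the rest follows.
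\end{proof}

To pass from components to whole cells we need a condition on the singularities at fixed points.

\begin{Prop}\label{prop:glue}
Suppose the conditions of Theorem~\ref{thm:finite} hold. Suppose also that, for each $p\in X^0$, either $X$ is a local complete intersection at $p$, or at least one of $X_p^+$ and $X_p^-$ is irreducible. Then both decompositions are stratifications.
\end{Prop}

\begin{proof}
Choose a chart $U$ with $U^0=\{p\}$, and form $\Gamma$ as in Section~\ref{sec:local} with $Y=X$. We first show that
\begin{equation}\label{eq:full}
\Gamma_0=X_p^+\times X_p^-.
\end{equation}
The right side has dimension $n$ because $X$ is balanced. So $\Gamma_0$ is a union of its components. By \eqref{eq:limit}, $\Gamma_0$ surjects onto each factor. This proves \eqref{eq:full} if one factor is irreducible.

Suppose instead that $X$ is a local complete intersection at $p$. Embed $U$ equivariantly as a closed subvariety of $\A^r$, with weights $w_1,\dots,w_r$ and with $p=0$. Near $0$ its ideal is generated by $r-n$ elements $g_j$, which we may take homogeneous by Nakayama's lemma. The locus where they fail to generate is closed and stable, so they generate wherever $s\ne0$, for some invariant polynomial $s$ with $s(0)\ne0$. The equations
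\[
y_i=t^{w_i}x_i\quad(w_i\ge0),\qquad x_i=t^{-w_i}y_i\quad(w_i<0)
\]
define a copy of $\A^{r+1}$ in $\A^1\times\A^r\times\A^r$, on which \eqref{eq:graph} holds for all homogeneous polynomials. In its open subset $s(x)=s(y)\ne0$, impose $g_j(x)=0$ if $\deg g_j\ge0$ and $g_j(y)=0$ if $\deg g_j<0$. Every component of the resulting set $\Gamma'$ has dimension at least $n+1$. By \eqref{eq:graph}, the conditions imposed are equivalent to $x,y\in U$. Hence $\Gamma'$ is contained in $\Gamma$ over $t\neq0$, and its fibre over $0$ is $X_p^+\times X_p^-$. That fibre is too small to contain a component of $\Gamma'$. So $\Gamma'\subseteq\Gamma$, proving \eqref{eq:full}.

Now let $p\to q$, and pick $y\in X_p^-\cap X_q^+$ and any $x\in X_p^+$. By \eqref{eq:full}, the point $(0,x,y)$ lies in
\[
\Sigma=\{(t,x',y')\in\Gamma\mid y'\in X_q^+\}.
\]
By the reversal of Lemma~\ref{lm:local}(b), the set $X_q^+$ is cut out near $y$ by $\dim X_q^-=n-d(q)$ functions. Thus $\Sigma$ has dimension at least $d(q)+1$ at $(0,x,y)$. Its fibre over $t=0$ is $X_p^+\times(X_p^-\cap X_q^+)$, which has dimension $d(q)$ by Theorem~\ref{thm:finite}(c). So $(0,x,y)$ lies in the closure of $\Sigma\cap\{t\ne0\}$. On that set $x'=t^{-1}\cdot y'\in X_q^+$. Therefore $x\in\ol{X_q^+}$.

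We have shown that $p\to q$ implies $X_p^+\subseteq\ol{X_q^+}$. In general, if $X_p^+$ meets $\ol{X_q^+}$ and $p\ne q$, then $p$ lies on a component of $\ol{X_q^+}$. Lemma~\ref{lm:ends}(b) gives a chain of arrows from $p$ to $q$, and again $X_p^+\subseteq\ol{X_q^+}$. The negative decomposition is handled by reversal.
\end{proof}

\begin{Lm}\label{lm:curve}
If $X$ is normal and $\dim X_p^+\le1$, then $X_p^+$ is irreducible.
\end{Lm}

\begin{proof}
We may assume $\dim X_p^+=1$. By Lemma~\ref{lm:local}(b), there is a chart $U=\Spec A$ around $p$ in which $U^-$ is the zero set of one homogeneous $f$ of positive degree. Every homogeneous element of positive degree then has a power in $fA_{\ge0}$. So $\Proj A_{\ge0}=\Spec (A_f)_0$. This scheme is both affine and projective over $A_0$, so $(A_f)_0$ is finite over $A_0$. As $A$ is normal, $(A_f)_0=A_0$. Thus invariant functions on $U_f$ are constant on $X_p^+\setminus\{p\}$. On the other hand, $U_f$ has no fixed points, so its orbits are closed and are separated by invariants. Hence $X_p^+\setminus\{p\}$ is a single orbit.
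\end{proof}

\begin{Cor}\label{cor:literal}
Suppose $X$ is a local complete intersection, or is normal of dimension at most three. Then each of the two decompositions is a stratification if and only if the conditions of Theorem~\ref{thm:finite} hold.
\end{Cor}

\begin{proof}
Necessity is part of Theorem~\ref{thm:finite}. For sufficiency, apply Proposition~\ref{prop:glue}. In the normal case, balance gives $\dim X_p^++\dim X_p^-\le3$, so one of the two cells is irreducible by Lemma~\ref{lm:curve} or its reversal.
\end{proof}

\subsection{The toric case}
The next result is due to Micha\l ek, Monin and Wang \cite{MMW} when $X$ is projective. Our induction is modelled on theirs, with Theorem~\ref{thm:main} taking the place of the polytope.

\begin{Prop}\label{prop:toric}
Let $X$ be a complete normal toric variety, on which $\Gm$ acts through a cocharacter with finite fixed locus. If the positive decomposition is a stratification, then so is the negative one.
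\end{Prop}

\begin{proof}
The conditions of Theorem~\ref{thm:finite} hold. We will use the following observation and its reversal.
\begin{enumerate}
\item[($*$)] If $Y$ is a component of $\ol{X_q^+}$ and $W$ is a component of $\ol{Y_s^-}$, then $W^\up=q$.
\end{enumerate}
Indeed, $\dim W=d(q)-d(s)$ by \eqref{eq:pure}. Proposition~\ref{prop:estimate} then gives $u(W)\ge u(Y)$, and Lemma~\ref{lm:monotone} applies.

The cells are stable under the dense torus, so all the subvarieties considered below are torus orbit closures. Let $p$ and $s$ be fixed points with $p\in\ol{X_s^-}$. It suffices to show that every torus orbit closure $D$ with $D^\down=p$ lies in $\ol{X_s^-}$. We induct on $\dim D$, the case of a point being clear.

Let $q=D^\up\ne p$. Let $D'$ be a component of $D\setminus D_q^+$ containing $p$, and put $w=(D')^\up$. Since $D_q^+$ is affine and open in $D$, the subvariety $D'$ is a divisor in $D$. Also $(D')^\down=p$, so by induction $D'$ lies in a component $Z$ of $\ol{X_s^-}$. It therefore lies in a component $W'$ of $\ol{Z_w^+}$, and $(W')^\down=s$ by the reversal of ($*$).

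Since $w\in\ol{X_q^+}$, the hypothesis gives $W'\subseteq\ol{X_w^+}\subseteq\ol{X_q^+}$. So $W'$ lies in a component $Y$ of $\ol{X_q^+}$, and hence in a component $W$ of $\ol{Y_s^-}$. By ($*$), $q\in W$. A nonempty intersection of orbit closures in a toric variety is irreducible. As $W\cap D$ contains the divisor $D'$ and the point $q\notin D'$, it equals $D$. Thus $D\subseteq W\subseteq\ol{X_s^-}$.
\end{proof}

\section{Pathologies}

Our first example completes the proof of Theorem~\ref{C}. It also shows that ``componentwise'' cannot be omitted from Theorems~\ref{A} and~\ref{B}.

\begin{Ex}\label{ex:fourfold}
Take the weighted projective space whose coordinates are $x,y$, of degree $1$, and the entries $z_{ij}$ of a $2\times3$ matrix, of degree $2$. Define $X$ by
\[
\operatorname{rank}\begin{pmatrix}z_{11}&z_{12}&z_{13}\\ z_{21}&z_{22}&z_{23}\end{pmatrix}\le1,\qquad xy=z_{12}+z_{21}.
\]
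The variety $C$ of $2\times3$ matrices of rank at most one is normal and Cohen--Macaulay of dimension four. The affine cone over $X$ is a hypersurface in $C\times\A^2$, so it is Cohen--Macaulay of dimension five. Its open subsets $x\ne0$ and $y\ne0$ are isomorphic to $C\times\Gm$, and the locus $x=y=0$ has codimension two. By Serre's criterion the cone is normal. Being connected, it is irreducible. Hence $X$ is a normal projective fourfold.

Give $x$, $y$ and $z_{ij}$ the $\Gm$-weights $1$, $3$ and $4(i+j-2)$. The equations are homogeneous for these weights. The ratios of weight to degree are
\[
\begin{array}{c|c|c|c|c|c}
z_{11}&x&z_{12},\,z_{21}&y&z_{13},\,z_{22}&z_{23}\\\hline
0&1&2&3&4&6
\end{array}
\]
The map $\pi^+$ keeps the nonzero coordinates of smallest ratio and sets the rest to zero. The map $\pi^-$ keeps those of largest ratio. If $z_{11}=x=0$, then $z_{12}z_{21}=0=z_{12}+z_{21}$, so $z_{12}=z_{21}=0$. The only remaining equation is then $z_{13}z_{22}=0$. It follows that the fixed points are the six coordinate points $e_{11},e_x,e_y,e_{13},e_{22},e_{23}$. We label the cells by the same subscripts.

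The cell $X_{11}^+=\{z_{11}\ne0\}$ is dense, and its complement $D$ has pure dimension three. The set $S=\{z_{11}=x=0\}$ is a union of two weighted planes, so $X_x^+=D\setminus S$ is dense in $D$. The cell $X_y^+=S\cap\{y\neq0\}$ is dense in $S$. What remains consists of the two curves $X_{13}^+\cup\{e_{23}\}$ and $X_{22}^+\cup\{e_{23}\}$, and $X_{23}^+=\{e_{23}\}$. So the positive decomposition is a stratification.

On the other hand, the rank condition shows that
\[
X_{13}^-=X\cap\{z_{21}=z_{22}=z_{23}=0,\ z_{13}\ne0\}.
\]
This cell contains every point whose nonzero coordinates are exactly $y$ and $z_{13}$, so its closure contains $e_y$. The point with $x=y=z_{21}=1$ and all other coordinates zero lies in $X_y^-$. It is not in $\ol{X_{13}^-}$, on which $z_{21}$ vanishes. So the negative decomposition is not a stratification.
\end{Ex}

We turn to smooth varieties with non-isolated fixed points. Here the conditions of Theorem~\ref{A} are not invariant under reversal.

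\begin{Ex}
Let $\Gm$ act on $\PP^2$ with weights $(0,1,1)$, and blow up a point of the fixed line. The fine positive cells are a dense $\A^2$, the individual points of the fixed curve $F$, and the exceptional curve minus its point on $F$. They form a stratification, so the conditions of Theorem~\ref{A} hold. But the exceptional curve meets $X_F^+=F$ without containing it. Thus (iv) fails for the reversed action.
\end{Ex}

The last example proves Theorem~\ref{D}.

\begin{Ex}\label{ex:pair}
Let $P$ be the $\PP^2$-bundle over $\PP^2$ obtained as the quotient of $(\A^3\setminus0)\times(\A^3\setminus0)$ by the action
\[
(\lambda,\mu)\cdot(a,z;b,c)=(\lambda a,\lambda\mu z;\mu b,\mu c),\qquad a=(a_0,a_1),\quad b=(b_0,b_1),
\]
of $\Gm^2$. Let $\Gm$ act on $P$ by scaling $c$. The fixed components are the line $L=\{b=0,\,z=0\}$, the point $o=\{a=0,\,b=0\}$ and the threefold $H=\{c=0\}$. The map $\pi^+$ sends a point with $b\ne0$ to $(a,z;b,0)\in H$, and a point with $b=0$, $z\ne0$ to $o$. The map $\pi^-$ sends a point with $c\ne0$ into $L$ if $a\ne0$, and to $o$ if $a=0$.

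Consider the irreducible bihomogeneous polynomials
\[
g_1=za_0+a_1^2b_0,\qquad g_2=a_0b_0+a_1b_1,
\]
and the surfaces $S_i=\{c=g_i=0\}\subseteq H$. Both surfaces are smooth: the partial derivatives of $g_1$ include $z$, $a_0$, $a_1^2$, and those of $g_2$ include $b_0$, $b_1$. Let $X_i$ be the blowup of $P$ along $S_i$. It is a smooth projective $\Gm$-fourfold.

The normal bundle of $S_i$ has weights $0$ and $1$, so the exceptional divisor $E$ is a $\PP^1$-bundle with two fixed sections. One lies in the strict transform $H'$ of $H$. The other, $S'$, lies in the strict transform $V_i$ of $\{g_i=0\}$. The fixed components of $X_i$ are $L,o,S',H'$, of dimensions $1,0,2,3$. Their positive cells have dimensions $1,2,3,4$, and their negative cells have dimensions $4,2,3,3$. For both $X=X_1$ and $X=X_2$, the nonempty intersections with $F\ne G$ are as follows.
\[
\begin{array}{c|l|c}
(F,G)&X_F^-\cap X_G^+&\text{dimension}\\\hline
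(L,o)&b=0,\ a\ne0,\ z\ne0&2\\
(L,S')&a\ne0,\ b\ne0,\ c\ne0,\ g_i=0&3\\
(L,H')&a\ne0,\ b\ne0,\ c\ne0,\ g_i\ne0&4\\
(o,S')&a=0,\ b\ne0,\ c\ne0&2\\
(S',H')&E\setminus(S'\cup H')&3
\end{array}
\]

The cell $X_{H'}^+$ is dense, the cell $X_L^+=L$ is closed, and the closure of $X_o^+$ is the plane $\{b=0\}=X_o^+\cup L$. The remaining cell is $X_{S'}^+=V_i\setminus\{b=0\}$, with closure $V_i$. The divisor $V_2$ contains the whole plane $\{b=0\}$, so the positive decomposition of $X_2$ is a stratification. The divisor $V_1$ meets that plane in $\{za_0=0\}$, and so meets $X_o^+\cong\A^2$ in a line. Hence the positive decomposition of $X_1$ is not a stratification.
\end{Ex}

\begin{Rmk}
On $X_2$, the intersection $X_o^-\cap X_{S'}^+$ has dimension $2$, whereas its expected dimension is $1$. For the reversed action, therefore, the negative decomposition is a stratification but (iii) fails. So the condition on equations in Theorem~\ref{A}(iv) is needed, even for smooth projective varieties.
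\end{Rmk}

\end{document}
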